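\documentclass[amsmath,amssymb,pra]{revtex4}

\begin{document}

\title{Exact edge of the Borromean window for fermions in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Three spin-polarized fermions in a plane can be bound by a force too weak to bind two. We determine how weak the force can be when any number of particles is allowed. For a Gaussian attraction $gV$, and for every positive superposition of Gaussians, a bound cluster exists if and only if $g>g_*=2\pi\hbar^2/(m\int|V|\,d^2r)$. For bounded potentials in this class with a finite second moment, the $N$-body threshold exceeds $g_*$ by an amount of exact order $N^{-1/2}$. There are therefore arbitrarily large clusters without any bound subsystem. For the Gaussian studied earlier, where two fermions bind at $g=6.72$ and three at $g\simeq4.84$, the Borromean window ends exactly at $g=2$. For every purely attractive radial potential the window spans at least a factor of two in strength. All results are proved analytically.
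\end{abstract}

\maketitle

A quantum system can be bound although none of its parts is. Such states are called Borromean for three particles and often Brunnian for more. They occur in a window of interaction strengths below the two-body threshold, and the size of this window is a basic question of few-body physics \cite{richard}. Two dimensions (2D) are special. Bosons with a purely attractive force have no window, because they always form pairs. Identical fermions need a finite attraction to do so.

Volosniev, Fedorov, Jensen and Zinner found a Borromean window for three spin-polarized fermions in 2D \cite{vfjz}. For three model potentials they computed a ratio of three- to two-body critical strengths between $0.68$ and $0.72$. At the two-body threshold the same system has the infinite super Efimov spectrum predicted in Ref.~\cite{nishida}. This was subsequently proved by Gridnev \cite{gridnev} and recovered in hyperspherical coordinates \cite{gao}. These works do not locate the strength at which binding ceases when more particles are added. The Hall--Post inequalities \cite{richard} only place the $N$-body threshold above $2/N$ times the two-body value.

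The closest many-body results are asymptotic. Gamet derived the Thomas--Fermi energy of a trapped attractive gas in a semiclassical scaling limit \cite{gamet}. For the inverse-square attraction, Schulz \cite{schulz} and Visconti \cite{visconti} proved that the critical strength behaves as $4/\ln N$ in their units, as conjectured in Ref.~\cite{fhls}. Those estimates have remainder terms. To locate the edge of the window for a fixed short-range potential one needs an inequality with the sharp constant and no remainder, since a single bound cluster of any size would move the edge.

In this paper we prove such an inequality for Gaussians and all their positive superpositions. Together with a variational bound it gives the edge of the Borromean window in closed form. It also gives the order of magnitude of the smallest bound cluster near the edge.

\section{Two fermions and the critical strengths}

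We put $\hbar=m=1$ and write the attraction as $V=-W$. The Hamiltonian acts on antisymmetric functions of $N$ positions in the plane and is
\begin{equation}
H_N=\tfrac12T-gU,\qquad T=\sum_{i=1}^N\mathbf p_i^2,\qquad
U=\sum_{i<j}W(\mathbf r_i-\mathbf r_j).
\end{equation}
Unless stated otherwise, $W\ge0$ is radial, bounded, integrable, nonzero, and vanishes at infinity. We call such a potential purely attractive. Negative energies occur precisely when $g$ exceeds
\begin{equation}
g_N=\inf_\psi\frac{\langle T\rangle}{2\langle U\rangle}.
\end{equation}
Adding a distant and widely spread spectator to a trial state shows that $g_{N+1}\le g_N$. Hence $g_\infty=\lim g_N$ exists.

Suppose that $g_N<g\le g_{N-1}$. All proper subsystems then have non-negative energy. By the HVZ theorem \cite{reed}, the continuum of the internal $N$-body Hamiltonian starts at the lowest energy of a division into subsystems, which is zero. The negative energy therefore belongs to a bound state, and this state has no bound subsystem. The complete Borromean window is thus $g_\infty<g\le g_2$.

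The natural unit of strength is
\begin{equation}
g_*=\frac{2\pi}{w_0},\qquad w_0=\int W\,d^2r .
\end{equation}
At this value the Thomas--Fermi kinetic energy $\pi\int\rho^2$ of a slowly varying density $\rho$ cancels the mean-field attraction $\frac12gw_0\int\rho^2$.

Two fermions need at least twice this strength, by the planar form of Bargmann's bound \cite{bargmann}. Indeed, their relative wave function $\phi$ is odd and has no $s$-wave part. Each of its partial waves $f$ obeys
\[
2|f(r)|^2\le\int_0^\infty2|ff'|\,ds\le\int_0^\infty\big(|f'|^2+|f|^2/s^2\big)s\,ds .
\]
Summing over partial waves and integrating against $W$ gives $\int W|\phi|^2\le(w_0/4\pi)\int|\nabla\phi|^2$. The relative Hamiltonian is $-\nabla^2-gW$, so
\begin{equation}\label{two}
g_2\ge2g_* .
\end{equation}

\section{Many fermions}

\subsection{Binding of closed shells}

Let $w_2=\int r^2W\,d^2r$ be finite and put $w_\infty=\sup W$. In Appendix~\ref{shell} we use filled oscillator shells as trial states. For $N=J(J+1)/2$ with integer $J$ they give
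\begin{equation}\label{upper}
g_N\le\frac{g_*}{1-\kappa/\sqrt{8N+1}},\qquad
\kappa=\frac{6\sqrt{\pi w_2w_\infty}}{w_0},
\end{equation}
whenever the denominator is positive. Other $N$ are covered by monotonicity. If $w_2$ is infinite, we apply the bound to $W$ cut off at a large radius, which only weakens the attraction. With Eq.~\eqref{two} we obtain, for every purely attractive potential,
\begin{equation}\label{half}
g_\infty\le g_*\le\tfrac12g_2 .
\end{equation}

\subsection{Absence of binding}

The converse is the main result. Let $W$ be an integrable superposition of Gaussians,
\begin{equation}\label{mix}
W(r)=\int_0^\infty e^{-r^2/b^2}\,d\nu(b),
\end{equation}
with a positive measure $\nu$. Examples are the Gaussian itself, the exponential $e^{-r}$, and $(1+r^2)^{-\alpha}$ with $\alpha>1$. {\it There is a constant $c>0$, independent of $W$ and $N$, such that every antisymmetric state of $N\ge2$ particles satisfies}
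\begin{equation}\label{main}
\Big\langle\sum_{i<j}W(\mathbf r_i-\mathbf r_j)\Big\rangle
\le\Big(1-\frac{c}{\sqrt N}\Big)\frac{w_0}{4\pi}
\Big\langle\sum_i\mathbf p_i^2\Big\rangle .
\end{equation}
Boundedness of $W$ is not needed here, so $K_0(r)$ and $e^{-r}/r$ are included.

By scaling and linearity in $W$ it suffices to treat $W=e^{-r^2/2}$, for which $w_0/4\pi=1/2$. In Appendix~\ref{gauss} we prove that then
\begin{equation}\label{core}
2\langle U\rangle\le\langle T\rangle-\delta\langle M\rangle,\qquad
M=\sum_i\big(1-e^{-\mathbf p_i^2}\big),\qquad\delta=0.003 .
\end{equation}
This alone excludes binding at $g\le g_*$. In Appendix~\ref{finite} we use the last term to obtain the factor $1-c/\sqrt N$.

The obvious route through the density is closed, because the Thomas--Fermi inequality $\langle T\rangle\ge2\pi\int\rho^2$ is false in 2D \cite{lt}. Instead we assign the interaction of each pair to its faster particle. The Pauli principle limits the slower partners of a particle with momentum $k$ to a disc of area $\pi k^2$. This has the same form as the kinetic energy and produces the constant $w_0/4\pi$. The interaction changes the momenta, however, so the comparison is blurred. The work consists in arranging that the blurring causes no excess at any $k$, including $k=0$.

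\subsection{Borromean binding}

For bounded potentials of the form \eqref{mix}, Eqs.~\eqref{half} and \eqref{main} give
\begin{equation}\label{edge}
g_\infty=g_*=\frac{2\pi\hbar^2}{m\int|V|\,d^2r},
\end{equation}
where we have restored units. No cluster of any size is bound for $g\le g_*$. At every strength in $g_*<g\le g_2$ there is a bound cluster without bound subsystems.

Every $g_N$ lies strictly above the limit $g_*$. Hence $g_N<g_{N-1}$ for infinitely many $N$, and each of these particle numbers has its own window of Brunnian states. If $w_2$ is finite, Eqs.~\eqref{upper} and \eqref{main} have the same order in $N$,
\begin{equation}\label{rate}
\frac{c}{\sqrt N}\le\frac{g_N}{g_*}-1\le\frac{c_W}{\sqrt N},
\end{equation}
where $c_W$ depends on the potential and the second inequality holds for large $N$. As $g$ decreases to $g_*$, the particle number of the smallest bound cluster is therefore bounded above and below by constant multiples of $(g/g_*-1)^{-2}$.

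The potential $V_1$ of Ref.~\cite{vfjz} is $W=e^{-r^2}$ in units of its range. Here $g_*=2$ and $\kappa=6$, and the thresholds are collected in Table~\ref{tab}. Fifteen fermions already bind below the computed three-body threshold. The complete window reaches down to about $0.30\,g_2$, compared with $0.72\,g_2$ for three particles.

\begin{table}
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$N$ & 2 & 3 & 15 & 55 & 210 & $\infty$\\
\hline
$g_N$ & $6.72$ & $\simeq4.84$ & $\le4.4$ & $\le2.8$ & $\le2.35$ & $2$\\
\hline
\end{tabular}
\caption{Critical strengths for $W=e^{-r^2}$. The first two entries come from the numerical results of Ref.~\cite{vfjz} and are not used in any proof. The others follow from Eqs.~\eqref{upper} and \eqref{edge}.}
\label{tab}
\end{table}

\section{Discussion}

For superpositions of Gaussians, the Borromean window of identical fermions in 2D ends at a strength fixed by the volume of the potential alone. The mean-field value is exact, and no correlated state of any finite size binds at or below it. For all other purely attractive radial potentials the window contains at least the interval $g_2/2<g\le g_2$.

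The strength $g_*$ also marks the onset of collapse. Appendix~\ref{shell} shows that for $g>g_*$ the ground state energy lies below a negative multiple of $N^2$ at large $N$. In the class \eqref{mix}, binding and thermodynamic instability thus begin together. This bears on the gas of Borromean trimers proposed in Ref.~\cite{vfjz}. Trimers require $g>g_3\ge2g_2/3$ \cite{richard,vfjz}, and $2g_2/3\ge4g_*/3$. With a purely attractive force such a gas can therefore be at most metastable.

We have not determined the individual $g_N$, or which particle numbers have a Brunnian window. Whether Eq.~\eqref{edge} holds for attractive potentials outside the class \eqref{mix} is not settled here. Potentials with a repulsive core or barrier, such as the other two examples of Ref.~\cite{vfjz}, are not covered.

\appendix

\section{Closed oscillator shells}\label{shell}

Take the Slater determinant that fills the shells $n=0,\dots,J-1$ of $\mathbf p^2+r^2$. It has $N=J(J+1)/2$ particles and
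\[
\langle T\rangle=S=\sum_{j=1}^Jj^2=\tfrac13N\sqrt{8N+1}.
\]
By Mehler's formula the shell densities obey
\[
\sum_ns^n\rho_n(r)=\frac{1}{\pi(1-s^2)}\exp\Big(-\frac{1-s}{1+s}r^2\Big).
\]
Gaussian integration gives
\[
\sum_{n,m}s^nt^m\!\int\rho_n\rho_m=\frac1{2\pi(1-s)(1-t)(1-st)},\qquad
\sum_{n,m}s^nt^m\!\int\nabla\rho_n\cdot\nabla\rho_m=\frac1{\pi(1-st)^2}.
\]
We sum the coefficients over $n,m<J$ and dilate the state by a factor $\ell$. The total density then satisfies
\begin{equation}
\langle T\rangle=2\pi\int\rho^2=\frac S{\ell^2},\qquad
\int|\nabla\rho|^2=\frac N{\pi\ell^4}.
\end{equation}
The first identity is due to Brack and van Zyl \cite{brack}.

The direct term is
\[
\iint W(\mathbf r-\mathbf r')\rho(\mathbf r)\rho(\mathbf r')
=w_0\!\int\rho^2-\frac12\int W(\mathbf h)\,\|\rho(\cdot+\mathbf h)-\rho\|_2^2\,d^2h
\ge w_0\!\int\rho^2-\frac{w_2}4\int|\nabla\rho|^2,
\]
where we used $\|\rho(\cdot+\mathbf h)-\rho\|_2\le\|\mathbf h\cdot\nabla\rho\|_2$ and averaged over directions. The exchange term is at most $w_\infty N$, because the one-body density matrix is a projection of rank $N$. Therefore
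\begin{equation}\label{trial}
2\langle U\rangle\ge\frac{S}{g_*\ell^2}-N\Big(\frac{w_2}{4\pi\ell^4}+w_\infty\Big).
\end{equation}
Dividing by $\langle T\rangle$ and optimizing $\ell$ gives Eq.~\eqref{upper}.

For $g>g_*$, choose instead $\ell^{-2}=\beta S/N$ with a small fixed $\beta>0$. Since $S^2/N\ge8N^2/9$, Eq.~\eqref{trial} bounds the energy by a negative multiple of $N^2$ for large $N$. Spectators and a cutoff extend this to all large $N$ and to infinite $w_2$.

\section{The inequality for a Gaussian}\label{gauss}

Here we prove Eq.~\eqref{core} for $W=e^{-r^2/2}$. By density we may take the normalized momentum-space wave function $\hat\psi$ to be smooth and compactly supported.

{\it Two-body kernels.}
We parametrize the momenta of a colliding pair by
\[
\mathbf k_1=\mathbf k,\qquad\mathbf k_2=\mathbf k'-\mathbf q,\qquad
\mathbf k_1'=\mathbf k',\qquad\mathbf k_2'=\mathbf k-\mathbf q .
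\]
For a function $X$ of these momenta define
\begin{equation}
[X]=N(N-1)\int d^2q\,d^2k\,d^2k'\,X
\int\hat\psi^*(\mathbf k_1,\mathbf k_2,\dots)\,\hat\psi(\mathbf k_1',\mathbf k_2',\dots),
\end{equation}
where the inner integral runs over the other $N-2$ momenta. The Fourier transform of $W$ gives
\begin{equation}
4\pi\langle U\rangle=[a],\qquad a=e^{-(\mathbf k-\mathbf k')^2/2}.
\end{equation}

Antisymmetry has two consequences. First, $[X]=0$ if $X$ is invariant under $\mathbf k_1'\leftrightarrow\mathbf k_2'$. We call such a kernel null. Second, $[X^\sharp]=[X]$, where $\sharp$ interchanges the labels 1 and 2. All our kernels are symmetric in $\mathbf k$ and $\mathbf k'$, and on them $\sharp$ acts as $(\mathbf q,\mathbf k,\mathbf k')\to(-\mathbf q,\mathbf k-\mathbf q,\mathbf k'-\mathbf q)$.

{\it The Pauli bound.}
Let $\Gamma_{\mathbf q}(\mathbf k,\mathbf k')$ be locally bounded. Suppose that for each $\mathbf q\ne0$ it is a real, continuous, positive semidefinite kernel in $(\mathbf k,\mathbf k')$. We then call $\Gamma$ positive, and claim that
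\begin{equation}\label{pauli}
[\Gamma]\le\pi\Big\langle\sum_iC(\mathbf p_i)\Big\rangle,\qquad
C(\mathbf k)=\frac1\pi\int d^2q\,\Gamma_{\mathbf q}(\mathbf k,\mathbf k).
\end{equation}
This is a form of the $G$ condition of Garrod and Percus \cite{garrod}.

To see it, fix $\mathbf q$ and consider a term $f(\mathbf k)f(\mathbf k')$ with $f$ real. Let $b$ be the one-body operator that multiplies by $f(\mathbf k)$ and then shifts the momentum from $\mathbf k$ to $\mathbf k-\mathbf q$. Then
\[
0\le\Big\|\sum_ib_i\psi\Big\|^2=\Big\langle\sum_if(\mathbf p_i)^2\Big\rangle
+N(N-1)\int f(\mathbf k)f(\mathbf k')\,
\hat\psi^*(\mathbf k,\mathbf k'-\mathbf q,\dots)\,\hat\psi(\mathbf k-\mathbf q,\mathbf k',\dots).
\]
Exchanging the two arguments of the last factor changes its sign and gives the required bound for this term. On a compact set, $\Gamma_{\mathbf q}$ is a uniformly convergent sum of such terms by Mercer's theorem. Summation and integration over $\mathbf q$ prove Eq.~\eqref{pauli}.

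If $a-\Gamma-\Gamma^\sharp$ is null, it follows that $2\langle U\rangle\le\langle\sum_iC(\mathbf p_i)\rangle$. It remains to construct a positive $\Gamma$ with this property and with
\begin{equation}\label{goal}
C(\mathbf k)\le k^2-\delta\big(1-e^{-k^2}\big).
\end{equation}

{\it Splitting the interaction.}
Put
\[
\lambda=e^{-q^2/2},\qquad K=e^{-(k_1^2+k_2^2+k_1'^2+k_2'^2)/4},\qquad
A=\tfrac12\mathbf k_1\cdot\mathbf k_1',\qquad B=\tfrac12\mathbf k_2\cdot\mathbf k_2' ,
\]
so that $a=Ke^{A+B}$. At fixed $\mathbf q$ the kernels $A$, $B$ and $K$ are positive. We have the identity
\begin{equation}\label{split}
a=(1-\lambda)(a-K)+K(a-K)+\big\{K+K^2+\lambda a-K(\lambda+a)\big\}.
\end{equation}
The exchange $\mathbf k_1'\leftrightarrow\mathbf k_2'$ fixes $K$ and swaps $a$ with $\lambda$, so the term in braces is null.

We divide the other two terms using
\begin{equation}
E(A,B)=\sum_{n>m\ge0}\frac{A^nB^m}{n!\,m!}+\frac12\sum_{n\ge1}\frac{(AB)^n}{(n!)^2},
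\qquad E(A,B)+E(B,A)=e^{A+B}-1 .
\end{equation}
Let $(x,y)$ and $(x',y')$ be the components of $\mathbf k$ and $\mathbf k'$ parallel and perpendicular to $\mathbf q$. Put $u=x-q$ and $u'=x'-q$, and let $\Phi$ be the standard normal distribution function. Our kernel is $\Gamma=\Gamma^{\rm I}+\Gamma^{\rm II}$ with
\begin{align}
\Gamma^{\rm I}&=(1-\lambda)\Big\{a\,(1-e^{-yy'})\,\Phi(x+x'-q)
+K\Big[E\Big(\frac{xx'}2,\frac{uu'}2\Big)+\varepsilon\,xx'uu'(x+x'-q)\Big]\Big\},\label{GI}\\
\Gamma^{\rm II}&=K^2\Big[E(A,B)-\tfrac12AB+\tfrac18(\mathbf k\wedge\mathbf q)(\mathbf k'\wedge\mathbf q)\Big].\label{GII}
\end{align}
Here $\wedge$ is the planar cross product and
\begin{equation}
\varepsilon=\frac3{64}\frac{s}{\sinh s},\qquad s=\frac{q^2}4,\qquad
(1-\lambda)\varepsilon=\frac3{128}q^2e^{-q^2/4}.
\end{equation}
The functions $\Phi$ and $E$ compare the two momenta. Their forms are suggested by homodyne detection and by the unambiguous discrimination of coherent states through photon counting \cite{huttner}. The term with $\varepsilon$ lowers $C$ at small momenta.

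Under $\sharp$ we have $x\to-u$, $u\to-x$ and $y\to-y$, and likewise for the primed variables. Thus $x+x'-q$ changes sign and the $\varepsilon$ terms cancel. Since $Ke^{(xx'+uu')/2}=ae^{-yy'}$, we find
\[
\Gamma^{\rm I}+\Gamma^{{\rm I}\sharp}=(1-\lambda)(a-K).
\]
The Binet--Cauchy identity reads $4AB-(\mathbf k\wedge\mathbf q)(\mathbf k'\wedge\mathbf q)=(\mathbf k_1\cdot\mathbf k_2)(\mathbf k_1'\cdot\mathbf k_2')$. It gives
\[
\Gamma^{\rm II}+\Gamma^{{\rm II}\sharp}=K(a-K)-\tfrac14K^2(\mathbf k_1\cdot\mathbf k_2)(\mathbf k_1'\cdot\mathbf k_2'),
\]
and the last term is null. By Eq.~\eqref{split}, $a-\Gamma-\Gamma^\sharp$ is null.

{\it Positivity.}
Sums and pointwise products of positive kernels are positive. The series $E(A,B)-AB/2$ has non-negative coefficients, so $\Gamma^{\rm II}$ is positive. The first term in braces in Eq.~\eqref{GI} is the product of the positive kernels $e^{-(y^2+y'^2)/2}(e^{yy'}-1)$ and
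\[
e^{-(x-x')^2/2}\,\Phi(x+x'-q)=\sqrt{\frac2\pi}\int_{q/2}^\infty e^{-(\xi-x)^2}e^{-(\xi-x')^2}d\xi .
\]
In the square bracket of Eq.~\eqref{GI} we combine the $\varepsilon$ term with the terms $(n,m)=(1,1)$ and $(2,1)$ of $E$. Their sum is
\[
xx'uu'\Big[\tfrac18-\varepsilon q+\varepsilon(x+x')+\tfrac1{16}xx'\Big].
\]
This is a positive kernel if the determinant of its $2\times2$ coefficient matrix is non-negative, that is, if $128\varepsilon^2+8q\varepsilon\le1$. Now $128\varepsilon^2\le9/32$ and
\[
8q\varepsilon=\frac34\frac{s^{3/2}}{\sinh s}\le\frac34\frac{\sqrt s}{1+s^2/6}\le\frac9{16}2^{1/4}<0.67 .
\]
The condition holds, and the remaining terms of $E$ are positive kernels. Thus $\Gamma$ is positive.

{\it Contribution of $\Gamma^{\rm II}$.}
We expand all contributions to $C$ in the weights $P_j=e^{-k^2}k^{2j}/j!$. Let $\mathbf z=\mathbf k-\mathbf q$. On the diagonal, $K^2=e^{-k^2-z^2}$, $A=k^2/2$ and $B=z^2/2$. The last two terms in the bracket of Eq.~\eqref{GII} add up to $-(\mathbf k\cdot\mathbf z)^2/8$. Using $\pi^{-1}\int d^2z\,e^{-z^2}(z^2/2)^m/m!=2^{-m}$ we obtain
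\begin{equation}\label{CII}
C^{\rm II}=\sum_{j\ge1}\Big(2^{1-j}-\tfrac32\,4^{-j}\Big)P_j-\tfrac1{16}P_1 .
\end{equation}

{\it Contribution of $\Gamma^{\rm I}$.}
Write $x=k\cos\theta$, $y=k\sin\theta$ and $Y=e^{-y^2}$, and let a bar denote the average over $\theta$. We integrate over $\mathbf q$ in polar coordinates and add opposite directions. This gives
\begin{equation}\label{CI}
C^{\rm I}=\overline{(1-Y)h(x)+Y\big(L(x)+\Delta(x)\big)},
\end{equation}
where, with $u=x-q$ and $\gamma(x,u)=e^{-(x^2+u^2)/2}E(x^2/2,u^2/2)$,
\begin{align*}
h(x)&=\int_0^\infty q(1-\lambda)\big[\Phi(2x-q)+\Phi(-2x-q)\big]dq,\\
L(x)&=\int_{-\infty}^\infty|q|(1-\lambda)\,\gamma(x,u)\,dq,\\
\Delta(x)&=\frac3{128}x^2\int_{-\infty}^\infty q^3u^2(2x-q)\,e^{-q^2/4-(x^2+u^2)/2}\,dq .
\end{align*}
An integration by parts yields
\begin{equation}\label{h}
h(x)=\big(2x^2+\tfrac12\big)-\big(1-e^{-x^2}/\sqrt2\big),
\end{equation}
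where the two brackets come from the factors $1$ and $\lambda$. The integral $\Delta$ is a moment of a Gaussian in $q$ with mean $2x/3$ and variance $2/3$. Its value is
\begin{equation}\label{Delta}
\Delta(x)=\mu\,e^{-2x^2/3}\Big(-\frac{20}9x^2+\frac{10}9x^4-\frac4{27}x^6+\frac{16}{729}x^8\Big),
\qquad\mu=\frac{\sqrt{3\pi}}{32}.
\end{equation}

To bound $L$, let $n$ and $m$ be independent Poisson variables with means $x^2/2$ and $u^2/2$, and put
\[
\Psi(x,u)={\rm Prob}(n>m)+\tfrac12{\rm Prob}(n=m)=\gamma+\tfrac12e^{-(x^2+u^2)/2}.
\]
Then
\begin{equation}\label{L}
L=\int|q|\gamma\,dq-G(x)+\frac12\int|q|\lambda e^{-(x^2+u^2)/2}dq,\qquad
G(x)=\int|q|\lambda\Psi\,dq .
\end{equation}
We treat the three terms in turn.

Since $\gamma$ is even in $u$, we may replace $|q|=|x-u|$ in the first term by $\max(|x|,|u|)=|u|+(|x|-|u|)_+$. We have $\int|u|e^{-u^2/2}(u^2/2)^m\,du/m!=2$ for every $m$, and hence $\int|u|\gamma\,du=x^2+1-e^{-x^2/2}$. Also $\gamma\le{\rm Prob}(n\ge1)=1-e^{-x^2/2}$ and $\int(|x|-|u|)_+du=x^2$. Therefore
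\begin{equation}\label{L1}
\int|q|\gamma\,dq\le2x^2+1-(1+x^2)e^{-x^2/2}.
\end{equation}

The function $G$ is even, and $G(0)=1/2$. Differentiating the Poisson weights gives
\[
\partial_x\Psi=\tfrac12e^{-(x^2+u^2)/2}(xI_0+uI_1),\qquad
\partial_u\Psi=-\tfrac12e^{-(x^2+u^2)/2}(uI_0+xI_1),
\]
where the modified Bessel functions have argument $xu$. At fixed $q$, their integral representations give
\[
\frac{d\Psi}{dx}=\frac{q\lambda}2e^{-xu}(I_0-I_1)
=\frac{q\lambda}2\int_0^\pi\frac{d\varphi}\pi\,v\,e^{-vx(x-q)},\qquad v=1-\cos\varphi .
\]
Consequently
\[
G'(x)=\int_0^\pi\frac{d\varphi}\pi\,v\,e^{-vx^2}\int_0^\infty q^2e^{-q^2}\sinh(vxq)\,dq .
\]
For $\zeta=vx\ge0$ the inner integral is
\[
\frac12\sum_{i\ge0}\frac{(i+1)!}{(2i+1)!}\zeta^{2i+1}\ge\frac\zeta2e^{\zeta^2/4},
\]
because $\binom{2i+1}i\le4^i$. Furthermore $v-v^2/4\le1$, and the average of $v^2$ is $3/2$. Thus $G'(x)\ge\frac34xe^{-x^2}$ for $x\ge0$, and
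\begin{equation}\label{L2}
G(x)\ge\tfrac78-\tfrac38e^{-x^2}.
\end{equation}

The third term of Eq.~\eqref{L}, multiplied by $Y$ and averaged, is a planar Gaussian integral,
\begin{equation}\label{L3}
\frac1{2\pi}\int d^2q\,e^{-[q^2+k^2+(\mathbf k-\mathbf q)^2]/2}=\tfrac12e^{-3k^2/4}.
\end{equation}

{\it Summing the contributions.}
We use $\overline{2x^2}=k^2$, $\overline{e^{-x^2}}=\overline Y$ and $Ye^{-x^2}=e^{-k^2}$. Equations \eqref{CI}--\eqref{L3} then give
\begin{equation}\label{sum}
C-k^2\le\overline{Y\Big[\frac1{\sqrt2}+\frac58-(1+x^2)e^{-x^2/2}+\Delta(x)\Big]}
-\frac12+\Big(\frac38-\frac1{\sqrt2}\Big)e^{-k^2}+\frac12e^{-3k^2/4}+C^{\rm II}.
\end{equation}
If $f(x)=e^{-x^2}\sum_jf_jx^{2j}/j!$, then
\[
\overline{Yf}=\sum_jc_jf_jP_j,\qquad c_j=\overline{\cos^{2j}\theta}=\binom{2j}j4^{-j}.
\]
The function $(1+x^2)e^{-x^2/2}$ has coefficients $f_j=(1+2j)2^{-j}$. Those of $\Delta$ are
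\[
\Delta_j=\mu\,3^{-j}\Big[-\tfrac{20}3j+10j^{(2)}-4j^{(3)}+\tfrac{16}9j^{(4)}\Big],
\qquad j^{(r)}=j(j-1)\cdots(j-r+1).
\]
The right side of Eq.~\eqref{sum} is therefore $\sum_jD_jP_j$, where $D_0=0$ and, for $j\ge1$,
\begin{equation}
D_j=c_j\Big[\frac1{\sqrt2}+\frac58-\frac{1+2j}{2^j}+\Delta_j\Big]
-\frac12+2^{1-j}-4^{-j}-\frac{\delta_{j1}}{16}.
\end{equation}
Here $\delta_{j1}$ is the Kronecker symbol. From $\Delta_1=-20\mu/9$ and $\Delta_2=20\mu/27$ we get
\begin{align*}
D_1&=\frac1{2\sqrt2}-\frac14-\frac{5\sqrt{3\pi}}{144}=-0.00304\ldots,\\
D_2&=\frac3{8\sqrt2}-\frac{19}{64}+\frac{5\sqrt{3\pi}}{576}=-0.00506\ldots
\end{align*}
For $j\ge3$ we have $3^{-j}j^{(2)}\le2/9$ and $3^{-j}j^{(4)}\le1/2$, so $\Delta_j\le28\mu/9<0.3$. Since $1/\sqrt2+5/8+0.3<1.633$ and $c_j$ decreases,
\begin{align*}
D_3&<\tfrac5{16}\big(1.633-\tfrac78\big)-\tfrac{17}{64}<-0.02,\\
D_4&<\tfrac{35}{128}\big(1.633-\tfrac9{16}\big)-\tfrac38<-0.08,\\
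D_j&<\tfrac{63}{256}\times1.633-\tfrac7{16}<-0.03\qquad(j\ge5).
\end{align*}
Thus $D_j<-\delta$ for all $j\ge1$. As $\sum_{j\ge1}P_j=1-e^{-k^2}$, this proves Eq.~\eqref{goal} and hence Eq.~\eqref{core}.

\section{Finite particle number}\label{finite}

Here we derive Eq.~\eqref{main} for $W=e^{-r^2/2}$. The symbols $C_1,C_2,\dots$ denote numerical constants.

{\it Comparison with a narrower Gaussian.}
Let $U'=\sum_{i<j}2e^{-|\mathbf r_i-\mathbf r_j|^2}$. By Eq.~\eqref{core} and scaling, $2\langle U'\rangle\le\langle T\rangle$. Put $t=1/(2\sqrt N)$ and
\[
F(r)=2(1-t)e^{-r^2}+16t^2e^{-tr^2}-e^{-r^2/2}.
\]
With $s=q^2/4$, its Fourier transform is $2\pi[(1-t)e^{-s}+8te^{-s/t}-e^{-2s}]$. For $s\ge2t$ this is non-negative because $e^{-s}\le1-t$. For $s\le2t$ it is non-negative because $8e^{-2}>1$. Also $F(0)\le4$. By Onsager's argument \cite{onsager}, any set $I$ of particles therefore satisfies
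\[
\sum_{i<j\in I}F(\mathbf r_i-\mathbf r_j)\ge-\tfrac12F(0)|I|\ge-2|I| .
\]
The middle term of $F$ contributes at most $8t^2N|I|=2|I|$ to this sum.

For a given configuration let $\omega_i=\sum_{j\ne i}W(\mathbf r_i-\mathbf r_j)$ and take $I=\{i:\omega_i>1\}$. Pairs with a member outside $I$ contribute at most $\sum_{i\notin I}\omega_i$ to $U$. Hence, pointwise,
\begin{equation}\label{point}
U\le(1-t)U'+4\sum_i\min(1,\omega_i).
\end{equation}

{\it Counting particles with neighbours.}
We bound the last sum by local exclusion, following the idea of Dyson and Lenard \cite{dyson}. Tile the plane by unit squares $Q$. Let $d$ be the distance between $Q$ and $Q'$, and let $n_\Omega$ count the particles in a set $\Omega$.

A square with $n_Q\ge2$ contributes at most $2(n_Q-1)$ to the sum. A particle that is alone in $Q$ has $\omega_i\le\sum_{Q'\ne Q}e^{-d^2/2}(n_{Q\cup Q'}-1)$. Thus
\begin{equation}\label{count}
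\sum_i\min(1,\omega_i)\le2\sum_{Q,Q'}e^{-d^2/2}\,(n_{Q\cup Q'}-1)_+ ,
\end{equation}
where $Q=Q'$ is included.

Let $\Pi_\Omega$ project onto the orbital that is constant on $\Omega$ and zero outside. Its occupation number commutes with $n_\Omega$ and is at most $\min(1,n_\Omega)$. Therefore $(n_\Omega-1)_+\le\sum_i(1_\Omega-\Pi_\Omega)_i$, and for one particle
\[
\langle f|1_\Omega-\Pi_\Omega|f\rangle=\frac1{2|\Omega|}\iint_{\Omega\times\Omega}|f(\mathbf r)-f(\mathbf r')|^2 .
\]
Now sum over $\Omega=Q\cup Q'$ with weights $e^{-d^2/2}$. If $\mathbf r$ and $\mathbf r'$ lie in the same square, their total weight is bounded. Otherwise two terms contribute, each with $d\ge|\mathbf r-\mathbf r'|-2\sqrt2$. In both cases the weight is at most $C_1e^{-|\mathbf r-\mathbf r'|^2/4}$. Finally,
\[
\iint e^{-|\mathbf r-\mathbf r'|^2/4}|f(\mathbf r)-f(\mathbf r')|^2=8\pi\langle f|1-e^{-\mathbf p^2}|f\rangle .
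\]
The expectation of Eq.~\eqref{count} is thus at most a constant times $\langle M\rangle$, and Eq.~\eqref{point} gives
\begin{equation}\label{last}
2\langle U\rangle\le(1-t)\langle T\rangle+C_2\langle M\rangle .
\end{equation}

We multiply Eq.~\eqref{last} by $\delta$ and Eq.~\eqref{core} by $C_2$, and add. The terms with $M$ cancel, leaving
\[
2\langle U\rangle\le\Big(1-\frac{\delta\,t}{\delta+C_2}\Big)\langle T\rangle .
\]
This is Eq.~\eqref{main} with $c=\delta/[2(\delta+C_2)]$.

\begin{thebibliography}{99}
\bibitem{richard} J.-M. Richard and S. Fleck, Phys. Rev. Lett. {\bf 73}, 1464 (1994).
\bibitem{vfjz} A. G. Volosniev, D. V. Fedorov, A. S. Jensen, and N. T. Zinner, J. Phys. B {\bf 47}, 185302 (2014); arXiv:1312.6535.
\bibitem{nishida} Y. Nishida, S. Moroz, and D. T. Son, Phys. Rev. Lett. {\bf 110}, 235301 (2013).
\bibitem{gridnev} D. K. Gridnev, J. Phys. A {\bf 47}, 505204 (2014); arXiv:1405.1787.
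\bibitem{gao} C. Gao, J. Wang, and Z. Yu, Phys. Rev. A {\bf 92}, 020504(R) (2015); arXiv:1412.3566.
\bibitem{gamet} T. Gamet, {\it Semi-classical limit of an attractive Fermi gas in one or two dimensions}, arXiv:2602.21640.
\bibitem{schulz} M. R. Schulz, {\it Sharp constant in 2D critical fermionic Hardy inequality}, arXiv:2611.34845.
\bibitem{visconti} F. L. A. Visconti, {\it Critical fermionic Hardy inequalities}, arXiv:2612.15229.
\bibitem{fhls} R. L. Frank, T. Hoffmann-Ostenhof, A. Laptev, and J. P. Solovej, J. Spectr. Theory {\bf 14}, 805 (2024).
\bibitem{reed} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics IV} (Academic Press, New York, 1978), Sec. XIII.5.
\bibitem{bargmann} V. Bargmann, Proc. Natl. Acad. Sci. USA {\bf 38}, 961 (1952); R. G. Newton, J. Math. Phys. {\bf 3}, 867 (1962).
\bibitem{lt} E. H. Lieb and W. E. Thirring, in {\it Studies in Mathematical Physics} (Princeton University Press, 1976), p. 269.
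\bibitem{brack} M. Brack and B. P. van Zyl, Phys. Rev. Lett. {\bf 86}, 1574 (2001).
\bibitem{garrod} C. Garrod and J. K. Percus, J. Math. Phys. {\bf 5}, 1756 (1964).
\bibitem{huttner} B. Huttner, N. Imoto, N. Gisin, and T. Mor, Phys. Rev. A {\bf 51}, 1863 (1995).
\bibitem{onsager} L. Onsager, J. Phys. Chem. {\bf 43}, 189 (1939).
\bibitem{dyson} F. J. Dyson and A. Lenard, J. Math. Phys. {\bf 8}, 423 (1967).
\end{thebibliography}

\end{document}
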